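\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsthm}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\wideg}{\operatorname{wideg}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\bigO}{\operatorname{O}}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
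\newtheorem*{theoC}{Theorem C}

\begin{document}

\title{A Manin--Mumford theorem for $p$-adic dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a Manin--Mumford theorem, in every dimension, for stable $p$-adic power series of finite height acting coordinatewise on the open unit polydisk. A subvariety with dense preperiodic points is a product of points, of curves along which the Lubin logarithms satisfy monomial relations, and of images of torsion cosets in formal groups. Here the series whose Weierstrass degree is a power of $p$ are assumed to have inseparable reduction. Without that assumption, we describe the invariant subvarieties in the same way, and we show that two series with infinitely many common preperiodic points commute.\medskip

\noindent\textsc{R\'esum\'e.}
Nous d\'emontrons, sous une hypoth\`ese sur leur r\'eduction, un th\'eor\`eme de Manin--Mumford pour des s\'eries $p$-adiques stables de hauteur finie agissant sur le polydisque unit\'e ouvert. Sans cette hypoth\`ese, nous d\'ecrivons les sous-vari\'et\'es invariantes, et nous montrons que deux s\'eries ayant une infinit\'e de points pr\'ep\'eriodiques communs commutent.
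\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction and notation}

Fix a finite extension $K$ of $\Qp$, with ring of integers $\OO_K$ and uniformizer $\pi$. We replace $K$ by a finite extension whenever this is convenient. Let $v$ be the valuation of $\Kbar$ with $v(\pi)=1$, and let $D=\{x \in \Kbar,\ |x|<1\}$. We write $\calE^+=\OO_K\dcroc{X}[1/\pi]$, and $\calR^+$ denotes the ring of power series over $K$ that converge on $D$.

In this article, a \emph{substitution} is a series $s \in X\cdot\OO_K\dcroc{X}$ that is stable and of finite height: $s'(0)\neq 0$, and the Weierstrass degree $\wideg(s)$ is finite and at least $2$. The $N$-th iterate of $s$ is written $s^N$. Lubin \cite{L94} attached to $s$ a logarithm $\log_s \in \calR^+$, which satisfies $\log_s \circ s = s'(0)\cdot\log_s$ and whose zeroes are the preperiodic points of $s$. Berger \cite[theorem A]{B22} proved that the multiples of the powers of $\log_s$ are the only eigenvectors, with constant eigenvalue, of $\phi : f \mapsto f\circ s$ on the fraction field of the Robba ring. One of his motivations was the study of commuting series. (The two conjectures of \cite{B22} have since been decided by Wei \cite{W26}.)

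We study here the relations between several substitutions. Let $s_1,\hdots,s_n$ be substitutions, let $\ell_i=\log_{s_i}$, and let $S=(s_1,\hdots,s_n)$ act on $D^n$. A \emph{variety} is an irreducible subset of $D^n$ cut out by power series with bounded coefficients in a finite extension of $K$. Density refers to the corresponding Zariski topology. We call a variety \emph{special} if, up to the order of the coordinates, it is a product of varieties of the following three kinds.
\begin{enumerate}
\item[(a)] Preperiodic points.
\item[(b)] \emph{Special curves}: curves with no constant coordinate, on which any two coordinates satisfy a relation $\ell_k(x_k)^b=c\cdot\ell_i(x_i)^a$ with $a,b \geq 1$ coprime and $c \in \Kbar^\times$.
\item[(c)] Varieties $h(\zeta+G)$. Here each $s_i$ involved satisfies $s_i\circ h_i=h_i\circ \alpha_i$, where $\alpha_i$ is an endomorphism of a one-dimensional formal group $F_i$ over $\OO_K$ and $h_i \in X\cdot\OO_K\dcroc{X}$ has finite Weierstrass degree. Moreover $h=(h_i)_i$, the variety $G$ is a subgroup of $\prod_i F_i$, and $\zeta$ is a torsion point.
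\end{enumerate}
As in \cite{B22}, $s$ is a \emph{$p$-power lift} if $s' \equiv 0 \bmod \pi$. Consider the following hypothesis.
\begin{equation}\tag{H}
\text{Each $s_i$ whose Weierstrass degree is a power of $p$ is a $p$-power lift.}
\end{equation}
It allows Frobenius lifts, endomorphisms of formal groups, and arbitrary substitutions whose Weierstrass degree is not a power of $p$.

\begin{theoA}
Under \textup{(H)}, the preperiodic points of $S$ are dense in a variety $Z \subset D^n$ if and only if $Z$ is special.
\end{theoA}

No formal group and no commuting series is given in this statement. It shows that any relation between preperiodic points that does not come from relations between pairs of coordinates forces an integral formal group to exist. Our other two results do not need (H).

\begin{theoB}
Every variety that is preperiodic under $S$ is special.
\end{theoB}

\begin{theoC}
If two substitutions $s_1$ and $s_2$ have infinitely many preperiodic points in common, then $\log_{s_1}=\log_{s_2}$. In particular they commute and have the same preperiodic points. If in addition some zero of $s_1'$ is not preperiodic, then they have a common iterate.
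\end{theoC}

If each $s_i'$ has a zero that is not preperiodic, the special varieties are those that are preperiodic under some $(s_1^{u_1},\hdots,s_n^{u_n})$, see corollary \ref{generic}. This fails in general, as shown by the diagonal for the endomorphisms $[p]$ and $[p+p^2]$ of $\widehat{\mathbf{G}}_m$.

Theorems A and B are analogues, for power series, of the theorems of Ghioca, Nguyen and Ye \cite{GNY} and of Medvedev and Scanlon \cite{MS} on split endomorphisms of $(\mathbf{P}^1)^n$. The global heights and the model theory on which those rest are not available here. When the dynamics is that of a formal group, Manin--Mumford theorems are due to Serban \cite{S16,S20}, who asks in \cite{S20} whether such results require a formal group in the background. Theorem A shows that they do not. For formal groups, theorem C is due to Berger \cite{B20}, who asks to what extent a general stable dynamical system is determined by its preperiodic points. Sarkar and Shaikh \cite{SS} address that question along the lines of Berger's method. That method uses Galois elements acting through invertible series that commute with $s$, and our proof needs no such series.

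Two things are left open. We do not know whether (H) can be removed from theorem A. We also do not show that the special curves that are not preperiodic come from formal groups. This is a question of the same kind as Lubin's conjecture, for which see \cite{L94,D26}.

The geometry that we need is in \S\ref{secvar}, and \S\ref{secsub} deals with a single substitution. In \S\ref{secsym}, following the classical Galois approach to the Manin--Mumford problem, we use ramification theory to produce many correspondences on $Z$ that preserve the logarithms. Curves are treated in \S\ref{seccur}, by the Schneider--Lang method. In \S\ref{sechigh} we show that in higher dimension the relations between the logarithms are linear. The formal groups are constructed in \S\ref{secfg}, where theorems A and B are proved. Theorem C is proved in \S\ref{seccom}.

\section{Subvarieties of the open polydisk}
\label{secvar}

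By Weierstrass preparation, the ring $\Kbar\otimes_{\OO_K}\OO_K\dcroc{X_1,\hdots,X_n}$ is noetherian and Jacobson, and its maximal ideals are the points of $D^n$. This defines the Zariski topology of $D^n$. If $Z$ is a variety defined over $K$, the image $A_Z$ of $\OO_K\dcroc{X_1,\hdots,X_n}$ in the functions on $Z$ is a complete local domain of dimension $1+\dim Z$. We write $x_i$ for the image of $X_i$. A map $Z \to Z'$ is \emph{finite} if $A_Z$ is finite over $A_{Z'}$. The normalization $\widetilde Z$ is a variety that is finite over $Z$, there is a finite map $Z \to D^{\dim Z}$, and a product of varieties is a variety.

The \emph{rational functions} on $Z$ are the elements of $\calM_Z=\Frac(\Kbar\otimes A_Z)$. The $\calM_Z$-vector space $\Omega_Z$ of continuous differentials is spanned by the $dx_i$ and has dimension $\dim Z$. The rigid space attached to $Z$ has the same completed local rings as $A_Z[1/\pi]$ \cite[lemma 7.1.9]{dJ}, and it is irreducible \cite[theorem 2.3.1]{C99}. Hence an analytic function on $Z$ that vanishes in a $p$-adic neighborhood of a point is zero. We call this the \emph{identity principle}.

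\begin{lemm}
\label{values}
Let $A$ be a complete noetherian local flat $\OO_K$-algebra with finite residue field, and let $x$ be an element of its maximal ideal that is not nilpotent modulo $\pi$. If $a \in D$ and $|a|$ is close enough to $1$, there is a local $\OO_K$-homomorphism $A \to \OO_{\Kbar}$ sending $x$ to $a$.
\end{lemm}

\begin{proof}
Dividing by a minimal prime, we can assume that $A$ is a domain. It is then finite over a subring $\OO_K\dcroc{T}$, with $T=(T_1,\hdots,T_r)$. The minimal polynomial $\chi=\sum_{j \leq m} c_j(T)U^j$ of $x$ is congruent to $U^m$ modulo $(\pi,T)$ but not modulo $\pi$. Let $j<m$ be minimal such that $\pi\nmid c_j$. If $|\pi|<|a|^m<1$, then $\chi(T,a)/a^j$ has integral coefficients and the same reduction as $c_j(T)$. This reduction is neither zero nor a unit, so $\chi(T,a)$ has a zero $t \in D^r$. The point $(t,a)$ of $\OO_K\dcroc{T}[x]$ lifts to $A$.
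\end{proof}

In particular, if $\sup_Z|x_i|=1$, then $x_i$ takes on $Z$ every value of norm close to $1$. If $\dim Z \geq 1$, at least one coordinate has this property.

\begin{lemm}
\label{finite}
Let $Z \subset D^n$ be a variety and let $I \subset \{1,\hdots,n\}$. If the projection $Z \to D^I$ is not finite, there exist $k$ and $r<1$ such that $x_k$ takes every value of norm close to $1$ on the subset of $Z$ where $|x_i|\leq r$ for all $i \in I$.
\end{lemm}

\begin{proof}
The ideal generated by $\pi$ and the $x_i$, $i \in I$, lies in a nonmaximal prime $\mathfrak p$ of $A=A_Z$. Take $x_k \notin \mathfrak p$, and let $R \subset \Frac A$ be a discrete valuation ring dominating $A_{\mathfrak p}$. For $m$ large, the $x_i^m/\pi$ lie in the maximal ideal of $R$. Hence $A[x_i^m/\pi,\ i \in I]$ surjects onto $A/\mathfrak p$. Apply lemma \ref{values} to $x_k$ and to the completion of this ring at the preimage of the maximal ideal of $A/\mathfrak p$.
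\end{proof}

Let $\Omega_I \subset \Omega_Z$ be the span of the $dx_i$ for $i \in I$. We say that $Z$ is \emph{indecomposable} if there is no partition $\{1,\hdots,n\}=I\sqcup J$ into nonempty sets with $\Omega_Z=\Omega_I\oplus\Omega_J$. If $n \geq 2$, such a $Z$ has no constant coordinate.

\begin{lemm}
\label{product}
Every variety is a product of indecomposable varieties.
\end{lemm}

\begin{proof}
Suppose that $\Omega_Z=\Omega_I\oplus\Omega_J$. Near a general point $(a,b)$ of $Z \subset D^I\times D^J$, the two projections have constant ranks whose sum is $\dim Z$. The germ of $Z$ is thus a product of two smooth germs. These are the germs of the closed sets $\{u,\ (u,b)\in Z\}$ and $\{u,\ (a,u)\in Z\}$. By the identity principle, $Z$ is the product of their components through $a$ and $b$.
\end{proof}

\section{Substitutions and their logarithms}
\label{secsub}

Let $s$ be a substitution, with $d=\wideg(s)$ and $\lambda=s'(0)$, and let $\ell=\log_s=\lim s^N/\lambda^N$. Recall that a nonzero element of $\calR^+$ lies in $\calE^+$ if and only if it has finitely many zeroes \cite[\S 1]{B22}. On the disk $D_0=\{|x|<|\lambda|\}$ we have $|s(x)-s(y)|=|\lambda|\cdot|x-y|$, so $s$ is injective and $\ell$ is an isometry there. Since
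\begin{equation}
\label{contract}
v(s(x))\geq\min(2v(x),v(x)+1),
\end{equation}
every closed disk in $D$ is sent into $D_0$ by an iterate of $s$. The set $\Lambda=\ell^{-1}(0)$ of preperiodic points is infinite. The \emph{level} of $x \in \Lambda$ is the least $N$ such that $s^N(x)=0$.

\begin{lemm}
\label{levels}
Let $x \neq 0$ range over $\Lambda$, let $N$ be its level, and let $\eps(x)$ be the ramification index of $K(x)/K$. We have $[K(x):K]\leq d^N$, and the numbers $d^Nv(x)$ and $\eps(x)/d^N$ take finitely many values.
\end{lemm}

\begin{proof}
There is $\eta>0$ such that $v(s(x))=d\cdot v(x)$ if $v(x)<\eta$. If $a$ is the first iterate of $x$ with $v(a)\geq\eta$, then $a \neq 0$, and $d^Nv(x)$ only depends on $a$. There are finitely many such $a$. Finally $\eps(x)\leq [K(x):K]\leq \wideg(s^N)=d^N$, so $\eps(x)v(x)$ is a bounded positive integer.
\end{proof}

Let $e(x)$ be the order of $\ell-\ell(x)$ at $x$. It is the local degree of $s^N$ at $x$ for $N$ large. It is bounded, because an orbit meets each of the finitely many zeroes of $s'$ at most once. The nonzero critical values of $\ell$ are the $\lambda^{-k}\ell(c)$ with $k \geq 0$, $s'(c)=0$ and $c \notin\Lambda$, and only finitely many critical points lie above each of them.

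We say that $s$ is \emph{postcritically finite} if $e=1$ outside $\Lambda$, that is, if the zeroes of $s'$ are preperiodic. It is \emph{flat} if in addition $e$ is constant on the complement of a finite subset of $\Lambda$; this is the analogue of having a parabolic orbifold in complex dynamics. It is \emph{\'etale} if $e=1$ everywhere. In the last case $\ell'$ has no zeroes, so $\ell' \in \OO_K\dcroc{X}^\times$, and the formula $s'=\lambda\ell'/(\ell'\circ s)$ shows that $s$ is a $p$-power lift.

\begin{lemm}
\label{pcf}
A postcritically finite substitution is a $p$-power lift.
\end{lemm}

\begin{proof}
The function $g=\ell/\ell'$ lies in $\calR^+$, vanishes on $\Lambda$, and satisfies $g\circ s=s'g$. Let $|\cdot|_r$ be the supremum norm on the circle of radius $r$. If $\nu=\wideg(s')$ is finite, then $|g|_{r^d}=r^\nu|g|_r$ for $r$ close to $1$. It follows that $g$ is bounded, so it has finitely many zeroes, which is absurd.
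\end{proof}

\begin{prop}
\label{cover}
Let $s$ be flat. After enlarging $K$, there exist an \'etale substitution $\tilde s$, a series $h \in X\cdot\OO_K\dcroc{X}$ of finite Weierstrass degree, $m \geq 1$ and $c \in K^\times$ such that $s\circ h=h\circ\tilde s$ and $\log_s\circ h=c\cdot\log_{\tilde s}^m$.
\end{prop}

\begin{proof}
Let $m$ be the value of $e$ at almost all points of $\Lambda$. If $\alpha \in \Lambda$, then $e(\alpha)$ divides $e(x)$ for every iterated preimage $x$ of $\alpha$, and hence divides $m$. The function $\eta=(\ell')^m/\ell^{m-1}$ has order $e(\alpha)-m$ at $\alpha \in \Lambda$ and no other zero or pole. Therefore $\eta \in \Frac\calE^+$.

Let $h:\widetilde D \to D$ be the normalization of $D$ in the extension $y^m=\eta$. Since $\eta$ has order $1-m$ at $0$, the curve $\widetilde D$ is irreducible and has a single point $o$ above $0$. The function $\tau=y\ell/\ell'$ satisfies $\tau^m=\ell\circ h$. The ramification index of $h$ is $m/e(\alpha)$ above $\alpha\in\Lambda$ and $1$ elsewhere, so $\tau$ is analytic and $d\tau$ has no zeroes. Choose $\mu$ with $\mu^m=\lambda$. As $(\eta\circ s)\cdot(s')^m=\lambda\eta$, the rule $y \mapsto \mu y/s'$ lifts $s$ to a finite endomorphism $\tilde s$ of $\widetilde D$, and $\tau\circ\tilde s=\mu\tau$.

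We now show that $\widetilde D$ is an open disk. Let $A=A_{\widetilde D}$. By Epp's theorem \cite{E73}, after enlarging $K$ and normalizing, $A/\pi$ is reduced. Choose $T \in A$ whose order on each branch of $A/\pi$ is prime to $p$. Then $A$ is finite over $\OO_K\dcroc{T}$, and becomes \'etale over the ring of integers $\OO_{\calE}^\dagger$ of the bounded Robba ring. A connected finite \'etale $\OO_{\calE}^\dagger$-algebra is a ring of the same kind in another variable \cite{M95}. Hence, for $r$ close to $1$, the region $|T|>r$ is a disjoint union of $b \geq 1$ open annuli.

Gluing in $b$ disks gives a smooth proper curve, of genus $g$ say, in which $\widetilde D$ is a wide open. By \cite[\S IV]{C89}, $H^1_{\mathrm{dR}}(\widetilde D)$ has dimension $2g+b-1$, and it restricts injectively to $\{|T|<r'\}$ if $r<r'<1$. For $N$ large, $\tilde s^N$ sends this region into a small disk around $o$, and so acts by zero on $H^1_{\mathrm{dR}}(\widetilde D)$. It also acts injectively, because of the trace. Therefore $g=0$ and $b=1$, and after enlarging $K$ we can identify $(\widetilde D,o)$ with $(D,0)$.

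The finite maps $h$ and $\tilde s$ are now elements of $X\cdot\OO_K\dcroc{X}$ of Weierstrass degrees $m$ and $d$. We have $\tilde s'(0)=\mu$, and $\tau$ is a multiple of $\log_{\tilde s}$ by \cite[theorem A]{B22}.
\end{proof}

From now on $S=(s_1,\hdots,s_n)$, and $d_i$, $\lambda_i$, $\Lambda_i$ are attached to $s_i$. We put $t_i=\ell_i(x_i)$ and $t=(t_1,\hdots,t_n)$. The level of a preperiodic point of $D^n$ is the largest level of its coordinates. Since each $\ell_k$ is unbounded, lemma \ref{finite} gives the following.

\begin{coro}
\label{linfin}
If on a variety $Z$ every $t_k$ is a $\Kbar$-linear combination of the $t_i$ with $i \in I$, then $Z \to D^I$ is finite.
\end{coro}

\section{Galois conjugates and symmetries}
\label{secsym}

A \emph{symmetry} of a variety $Z$ is a variety $W \subset Z\times Z$, of the same dimension as $Z$, on which $S^N(z)=S^N(z')$ for some $N$. The least such $N$ is the \emph{level} of $W$. Its \emph{$i$-level} is defined in the same way using only the $i$-th coordinate. Both projections $W \to Z$ are finite and surjective, and $t(z)=t(z')$ on $W$.

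\begin{lemm}
\label{ilevel}
Let $W$ be a symmetry of $i$-level $N$, let $(z,z') \in W$, and let $x=x_i(z)$ and $y=x_i(z')$.
\begin{enumerate}
\item If $x$ is fixed and $N \to \infty$, then $|y| \to 1$.
\item If $x$ is preperiodic of level $<N$, then $y$ is preperiodic of level $N$.
\end{enumerate}
\end{lemm}

\begin{proof}
If $s_i^k(x)$ and $s_i^k(y)$ lie in the disk $D_0$ attached to $s_i$, then the two pullbacks of $s_i^k(x_i)$ agree near $(z,z')$. They then agree on $W$, so $N \leq k$. Both claims follow.
\end{proof}

We say that $Z$ has \emph{many symmetries} if there exists $j$ such that, for all $k \geq 0$, the interval $]k;k+j]$ contains the level of a symmetry of $Z$.

\begin{lemm}
\label{critsym}
Let $Z$ be defined over $K$. Suppose that there exists $j$ such that, for all $k \geq 0$, the points $z$ with $K(S^k(z))\neq K(S^{k+j}(z))$ are dense in $Z$. Then $Z$ has many symmetries.
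\end{lemm}

\begin{proof}
Each such $z$ has a conjugate $z' \in Z$ with $S^{k+j}(z')=S^{k+j}(z)$ and $S^k(z')\neq S^k(z)$. Take a component of the closure of the pairs $(z,z')$ that dominates $Z$.
\end{proof}

\begin{prop}
\label{galois}
Under \textup{(H)}, there exists $j$ such that $K(z)\neq K(S^j(z))$ for every preperiodic point $z$ all of whose coordinates have large enough level.
\end{prop}

\begin{proof}
\emph{First case: a prime $q \neq p$ divides some $d_i$.} Let $Q\simeq\ZZ_q$ be a Sylow pro-$q$ subgroup of the inertia group of $K$. It maps isomorphically onto the $\ZZ_q$-quotient of that group. Let $s$ be one of the $s_i$, let $x$ be preperiodic of level $N$, and let $q^{a(x)}$ be the size of its orbit under $Q$. We claim that
\begin{equation}
\label{tame}
a(x)=N\cdot v_q(d)+\bigO(1).
\end{equation}
The inertia group of $K(x)$ has image $\eps(x)\ZZ_q$ in $\ZZ_q$, so $a(x)\geq v_q(\eps(x))$. Conversely, suppose that $\gamma \in Q$ fixes $s(x)$ and has image in $d!\cdot\eps(s(x))\ZZ_q$. Then $\gamma$ is a $d!$-th power in a Sylow pro-$q$ subgroup of the inertia group of $K(s(x))$, and so it fixes $x$. Hence
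\[ a(x)\leq\max\left(a(s(x)),\ v_q(d!\cdot\eps(s(x)))\right). \]
Lemma \ref{levels} and induction on $N$ give \eqref{tame}. The stabilizer of $z=(z_1,\hdots,z_n)$ in $Q$ has index $\max_i q^{a(z_i)}$. By \eqref{tame}, this index drops when $z$ is replaced by $S^j(z)$, if first $j$ and then the levels are large.

\emph{Second case: all the $s_i$ are $p$-power lifts.} Let $s$ be one of them. If $L/K$ is finite and $\sigma \in \Gal(\Kbar/K)$, let $i_L(\sigma)=\min_{y \in \OO_L}v(\sigma y-y)$.

We first find $c>0$ such that, for $x$ of large level $N$ and $L=K(x)$, some $\sigma$ satisfies $c \leq i_L(\sigma)<\infty$. Let $L_0$ be the maximal unramified subextension of $L/K$ and let $\varpi$ be a uniformizer of $L$. Write $x=f(\varpi)$ with $f \in T^a\cdot\OO_{L_0}\dcroc{T}^\times$. The integer $a=\eps(x)v(x)$ is bounded by lemma \ref{levels}. Fix $k \leq N$. Each of the $\eps(x)$ conjugates $\varpi'$ of $\varpi$ over $L_0$ is a zero of $s^k\circ f-b$, for one of the at most $d^{N-k}$ zeroes $b$ of $s^{N-k}$. Modulo $\pi$, this series is the $p^k$-th power of an integral series $g_b$ of Weierstrass degree $a(d/p)^k$. Thus $v(g_b(\varpi'))\geq p^{-k}$, and $v(\varpi'-\beta)\geq 1/(ad^k)$ for some zero $\beta$ of $g_b$. There are at most $ad^N/p^k$ such $\beta$ in all. By lemma \ref{levels}, this is less than $\eps(x)$ for a suitable $k$ independent of $x$. Two conjugates then share the same $\beta$, which gives $c$.

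Next, $v(y-y')$ is bounded for distinct $y,y' \in \Lambda$. Indeed, $s$ does not increase distances, so we can assume that $s(y)=s(y')$. Taylor's formula then gives $v(y-y')\leq v(s'(y))$. The right side is bounded outside a finite set of $y \in \Lambda$, and each $y$ allows only finitely many $y'$. On the other hand, $s$ being a $p$-power lift,
\[ v(s(y)-s(y'))\geq\min(p\cdot v(y-y'),\ v(y-y')+1). \]
Hence there exists $j$ such that $s^j(y)=s^j(y')$ whenever $y,y' \in \Lambda$ and $v(y-y')\geq c$. We take $c$ and $j$ valid for all the $s_i$.

Now let $M/K$ be a finite Galois extension containing $K(z)$, and let $(G_u)_u$ be its ramification filtration in the lower numbering. If $L \subset M$ and $H=\Gal(M/L)$, then $i_L(\sigma)$ is a nondecreasing function of $\sup\{u,\ \sigma \in G_uH\}$. This is \cite[IV, proposition 3 and lemma 4]{S68}, whose proofs do not use that $H$ is normal. Let $u$ be maximal such that $G_u$ does not fix $z$, and take $\sigma \in G_u$ with $\sigma z \neq z$. The group $G_{u+1}$ fixes $L=K(z_i)$, so $i_L(\sigma)$ is at least every finite value of $i_L$. Therefore $v(\sigma z_i-z_i)\geq c$ for all $i$, and $\sigma$ fixes $S^j(z)$.
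\end{proof}

We say that a variety $Z$ is \emph{admissible} if either (H) holds and the preperiodic points are dense in $Z$, or $Z$ is preperiodic under $S$. The factors of an admissible product are admissible.

\begin{coro}
\label{admis}
An admissible variety contains a preperiodic point. If it has no constant coordinate, then it has many symmetries.
\end{coro}

\begin{proof}
In the first case, the points having a coordinate of bounded level lie in a proper closed subset. We can thus apply proposition \ref{galois} to $S^k(z)$, and then lemma \ref{critsym}.

In the second case, let $Z'$ be an iterate of $Z$ with $S^a(Z')=Z'$. It contains $0$, which is the limit of all orbits. If $S^a$ were birational on $Z'$, it would induce an automorphism of the normalization of $A_{Z'}$. An automorphism preserves the powers of the maximal ideal, whereas $s_i^{aN}(x_i) \to 0$ and $x_i \neq 0$. So there is a $j$ such that $S^j$ has degree $>1$ on each of the finitely many $S^k(Z)$. Each of these has a symmetry of level in $]0;j]$, which lifts to a symmetry of $Z$ of level in $]k;k+j]$.
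\end{proof}

\section{Special curves}
\label{seccur}

In this section, $Z \subset D^n$ is a curve with no constant coordinate, defined over $K$. If $t_1$ and $t_2$ vanish at $w \in \widetilde Z$, then $(t_1,t_2)$ maps the germ of $\widetilde Z$ at $w$ to an irreducible formal branch at the origin of the plane. We call it the \emph{branch of $w$}.

\begin{lemm}
\label{schneider}
Let $w_1,w_2,\hdots \in \widetilde Z$ be common zeroes of $t_1$ and $t_2$, no two of them conjugate over $K$, such that $[K(w_k):K]\leq C^k$ for some integer $C \geq 2$. If they have only finitely many branches, then $t_1$ and $t_2$ are algebraically dependent.
\end{lemm}

\begin{proof}
Enlarge $K$ so that the $B$ branches have primitive parametrizations over $K$. Given $E$, linear algebra provides a polynomial $P\neq 0$ over $K$, of degree at most $E$, that vanishes to order $M=\lfloor E^2/(2B)\rfloor$ along each of them. The function $g=P(t_1,t_2)$ then vanishes to order at least $M$ at all the conjugates of all the $w_k$. Suppose that $g \neq 0$. Let $T:\widetilde Z \to D$ be a finite map and let $f \in \calR^+$ be the norm of $g$, so that $f\neq0$. Put $\eta=C^{-N}/2$, and let $-m_N$ be the minimum of $v(f(a))$ on the circle $v(a)=\eta$.

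By the theory of Newton polygons, $m_N=\sum_\alpha\max(v(\alpha)-\eta,0)+\bigO(1)$ as $N \to \infty$, where $\alpha$ runs through the nonzero zeroes of $f$ with multiplicity. Only finitely many $T(w_k)$ are zero. For the other $k \leq N$, we have $v(T(w_k))\geq 1/[K(w_k):K]\geq 2\eta$, so the conjugates of $w_k$ contribute at least $M/2$. Hence $m_N \geq MN/2-\bigO(1)$.

A power of $x_i$ lies in the ideal $(\pi,T)$, so $v(x_i)\geq \eta/C_1$ wherever $v(T)=\eta$. By \eqref{contract}, $x_i$ then enters $D_0$ after at most $C_2N$ iterations, so $v(t_i)\geq -C_3N$. Hence $m_N \leq C_4EN+\bigO(1)$, with $C_4$ independent of $E$. This gives $M \leq 2C_4E$, which is false for $E$ large.
\end{proof}

\begin{prop}
\label{algcur}
Suppose that $Z$ contains a preperiodic point and that the $t_i$ are pairwise algebraically dependent on $Z$.
\begin{enumerate}
\item The curve $Z$ is special, and each $x_i:Z \to D$ is finite.
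\item If one $s_i$ is flat, then all of them are. If all are \'etale, then the $t_i$ are proportional.
\item Suppose that $s_1$ is not postcritically finite. For each $k$ there is a point of $Z$ at which $t_1$ and $t_k$ are nonzero critical values of $\ell_1$ and $\ell_k$, and $\lambda_1$ and $\lambda_k$ have a common power. Moreover $Z$ is preperiodic under some $(s_1^{u_1},\hdots,s_n^{u_n})$ with $u_i\geq1$.
\end{enumerate}
\end{prop}

\begin{proof}
Where $t_k=0$, the function $t_i$ takes finitely many values. So $t_k$ has finitely many zeroes in each region $|x_i|\leq r$, and there $x_k$ omits almost all of $\Lambda_k$. By lemma \ref{finite}, $x_i$ is finite, and hence surjective. It is now enough to prove the monomial relation for $t_1$ and $t_2$. Let $V$ be the irreducible plane algebraic curve on which $(t_1,t_2)$ lies.

Suppose first that $s_1$ is not postcritically finite. There are points of $Z$ at which $\ell_1'(x_1)=0$ and $t_1$ is any given nonzero critical value of $\ell_1$. At almost all of them, $Z$ is smooth, $dx_2\neq0$, $t_2\neq0$, and $V$ is \'etale over the first axis. The vanishing of $dt_1$ then gives that of $dt_2$, so that $\ell_2'(x_2)=0$. Therefore $V$ contains infinitely many points $(\lambda_1^{-k}\ell_1(c_1),\lambda_2^{-k'}\ell_2(c_2))$, with $c_1,c_2$ fixed and $k,k' \geq 0$.

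By a theorem of Lang \cite{L60}, an irreducible curve in $\mathbf{G}_m^2$ in characteristic $0$ that has infinitely many points in a finitely generated subgroup is a translate of a subtorus. Thus $t_2^b=c\cdot t_1^a$ with $a,b$ coprime. The norms of our points show that we can take $a,b \geq 1$, and comparing two of them gives $\lambda_2^{bu'}=\lambda_1^{au}$ with $u,u' \geq 1$. Doing this for all $k$ in place of $2$, we find a map $(s_1^{u_1},\hdots,s_n^{u_n})$ that preserves all the monomial relations. The large iterates of $Z$ under this map pass through $0$, where these relations define finitely many branches. So $Z$ is preperiodic, and (3) holds.

Suppose now that $s_1$ and $s_2$ are both postcritically finite. Let $\overline V$ be the smooth projective model of $V$, and let $\theta:\widetilde Z \to \overline V$ be the analytic map lifting $(t_1,t_2)$. If $R=|\ell_1|_r$, then $\theta$ induces a finite map $\{|x_1|\leq r\} \to \{|t_1|\leq R\}$. For $R$ large the target is connected, being the complement in $\overline V$ of small disjoint open disks. The degree of this map tends to infinity as $r \to 1$, while its local degrees are bounded. Hence every point of $\overline V$ other than a pole of $t_1$ has infinitely many preimages. The same holds for $t_2$, so $t_1$ and $t_2$ have the same poles.

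Above a point of $\overline V$ where $t_1 \neq 0,\infty$, we can choose a point where $x_1$ is unramified, and $\ell_1'(x_1)\neq0$ there. So $t_1:\overline V \to \mathbf{P}^1$ is branched only over $0$ and $\infty$, and it has one zero and one pole. The same holds for $t_2$. The two zeroes coincide because $Z$ has a preperiodic point. This proves (1).

Finally, $x_1$ and $x_2$ are unramified at almost all points of $\widetilde Z$. At those points the relation $t_2^b=c\cdot t_1^a$ gives $b\cdot e(x_2)=a\cdot e(x_1)$ if $t_1=0$, and $e(x_2)=e(x_1)$ otherwise. Since a logarithm with one nonzero critical value has infinitely many, (2) follows.
\end{proof}

\begin{coro}
\label{symcur}
If $Z$ has many symmetries and contains a preperiodic point, then proposition \ref{algcur} applies to $Z$.
\end{coro}

\begin{proof}
Let $w_0 \in \widetilde Z$ lie above a preperiodic point, and let $W$ be a symmetry of large level $N$. Choose a point of $\widetilde W$ with first projection $w_0$, and let $w$ be its second projection. Then $w$ has the same branch as $w_0$. By lemma \ref{ilevel}, it lies above a preperiodic point of level $N$, so its degree is $\bigO((d_1\cdots d_n)^N)$. Points of different levels are not conjugate, and the available levels have bounded gaps. Lemma \ref{schneider} therefore applies to each pair of coordinates.
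\end{proof}

\section{Varieties of higher dimension}
\label{sechigh}

Until theorem \ref{struct}, $Z$ is indecomposable of dimension $r \geq 2$ and has many symmetries. For each $i$, the $dx_k$ that are not proportional to $dx_i$ span $\Omega_Z$, since $Z$ is indecomposable. Choosing a basis $(dx_k)_{k \in B}$ among them, we get
\begin{equation}
\label{circuit}
dx_i=\sum_{k \in B}r_k\,dx_k, \quad\text{with at least two nonzero $r_k \in \calM_Z$.}
\end{equation}
We call the index $i$ \emph{mobile} if the $i$-levels of the symmetries of $Z$ are unbounded.

\begin{prop}
\label{mobile}
If $i$ is mobile, then $s_i$ is flat.
\end{prop}

\begin{proof}
Write $s=s_i$. We first find a finite set $\Sigma \subset D$ with the following property.
\begin{enumerate}
\item[$(*)$] If $(z,z')$ lies on a symmetry, and neither $x=x_i(z)$ nor $y=x_i(z')$ is in $\Sigma$, then $e(x)=e(y)$.
\end{enumerate}
Fix $k$ with $r_k \neq 0$ in \eqref{circuit}. Let $Z^\circ$ be a smooth dense open subset on which $r_k$ is a unit and $dx_i\wedge dx_k$ does not vanish. Let $\Sigma$ be the finite set of $x$ such that some component of $\{x_i=x\}$ misses $Z^\circ$.

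Take $(z,z') \in W$ as in $(*)$, take $N$ large, and put $y_b=s_b^N(x_b)$ for every index $b$. The coefficient of $dy_k$ in $dy_i$, in the basis $(dy_b)_{b \in B}$, is $\rho=r_k\cdot (s^N)'(x_i)/(s_k^N)'(x_k)$. Both $\rho$ and $g=y_i-s^N(x)$ have the same pullback under the two projections of $W$. Along any component of $\{x_i=x\}$ in $Z$, the function $x_i-x$ is a uniformizer and $x_k$ is not constant, so $\rho$ and $g$ have orders $e(x)-1$ and $e(x)$. The same holds with $y$ in place of $x$.

Let $E \subset W$ be a component through $(z,z')$ of the divisor on which the first pullback of $x_i$ equals $x$. The second pullback takes finitely many values on $E$, so it equals $y$. A discrete valuation of $\calM_W$ centered on $E$ thus induces multiples of both of the above orders. Hence $(e(x)-1)/e(x)=(e(y)-1)/e(y)$, which proves $(*)$.

By lemmas \ref{ilevel} and \ref{values}, $x_i$ takes every value of norm close to $1$. If $s$ is not postcritically finite, we can therefore choose $z$ such that $x=x_i(z)\notin\Sigma$ has $e(x)>1$ and $\ell_i(x)\neq0$. By $(*)$ and lemma \ref{ilevel}, infinitely many critical points of $\ell_i$ then lie above $\ell_i(x)$. This is impossible, so $s$ is postcritically finite. Let $n_0$ bound the levels of the zeroes of $s'$. If $y$ has level $N \geq n_0$, then $e(y)=e(s^{N-n_0}(y))$.

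Take $z_1,z_2 \in Z$ whose $i$-th coordinates $a_1,a_2$ lie in $\Lambda_i\setminus\Sigma$. It remains to show that $e(a_1)=e(a_2)$. Since $\widetilde Z$ is connected, it has a connected affinoid open $U$ containing points above $z_1$ and $z_2$. Let $W$ have large $i$-level $N$, and let $U'$ be a connected component of the preimage of $U$ in $\widetilde W$ under the first projection. It is finite over $U$ and surjects onto $U$.

On $U'$ the function $f=s^{N-n_0}(x_i(z'))$ satisfies $s^{n_0}(f)=s^N(x_i(z))$, and this is uniformly small for $N$ large. So $f$ takes its values in disjoint small disks around the zeroes of $s^{n_0}$, which we can assume to be $K$-rational. By connectedness, it takes them in the disk around a single zero $a$. Take points of $U'$ above $z_1$ and $z_2$, and let $b_1,b_2$ be the values of $x_i(z')$ there. At these points $s^{n_0}(f)=0$, so $f=a$. By lemma \ref{ilevel}, $b_1$ and $b_2$ have level $N$ and are not in $\Sigma$. Hence $e(a_1)=e(b_1)=e(a)=e(b_2)=e(a_2)$.
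\end{proof}

In the rest of this section, \emph{we assume that every flat $s_i$ is \'etale}. If $i$ is mobile, then $dt_i=\ell_i'(x_i)dx_i$ belongs to $\Omega_Z$.

\begin{prop}
\label{field}
After reordering the coordinates, there exists a derivation $\xi$ in the dual of $\Omega_Z$ such that
\begin{enumerate}
\item the $c_k=\xi(t_k)$ are constants, $c_1=1$, and $c_k=0$ if $k$ is not mobile;
\item $\xi$ kills $r-1$ rational functions with independent differentials.
\end{enumerate}
\end{prop}

\begin{proof}
Call a function or a form \emph{invariant} if its two pullbacks to each symmetry agree. Let $\calM_0 \subset \calM_Z$ be the field of invariant functions. Choose $f_{u+1},\hdots,f_r \in \calM_0$ whose differentials are a basis of the span of $d\calM_0$. We have $u \geq 1$. Otherwise each of the infinitely many symmetries would be an irreducible component of the closed subset of $Z\times Z$ obtained by clearing denominators in the equations $f_j(z)=f_j(z')$.

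If $k$ is not mobile, then $s_k^N(x_k) \in \calM_0$ for $N$ large. After reordering, we thus get a basis $dt_1,\hdots,dt_u,df_{u+1},\hdots,df_r$ of $\Omega_Z$, where $1,\hdots,u$ are mobile. It consists of closed invariant forms. The dual basis $\xi=\xi_1,\xi_2,\hdots,\xi_r$ consists of commuting derivations. The derivation $\xi$ kills $\calM_0$, and (2) holds with the functions $x_2,\hdots,x_u,f_{u+1},\hdots,f_r$. If $k$ is not mobile then $c_k=0$. If $k$ is mobile, $c_k$ is a coordinate of the invariant form $dt_k$, so it lies in $\calM_0$. In both cases $\xi(c_k)=0$.

Suppose that $\xi_j(c_i)\neq0$ for some $j$ and some mobile $i$. We have $\xi(\xi_j(t_i))=\xi_j(c_i)$ and $\xi(\xi_j(c_i))=0$. The rational function $g=\xi_j(t_i)/\xi_j(c_i)$ therefore satisfies $\xi(g)=1$. Consider the curve through a general point of $Z$ on which the functions in (2) are constant. It is tangent to $\xi$, so every $t_k-c_kg$ is constant on it, and every $t_k$ is a rational function on it. But by lemma \ref{values}, some $t_k$ is nonzero and has infinitely many zeroes on this curve. This contradiction shows that the $c_i$ are constant.
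\end{proof}

We say that a variety $Z$ is \emph{linear} if all the $s_i$ involved are \'etale, and $t(Z)$ lies in a vector subspace of dimension $\dim Z$.

\begin{theo}
\label{struct}
An admissible indecomposable variety is a preperiodic point, or a special curve for which no $s_i$ is flat, or a linear variety.
\end{theo}

\begin{proof}
We argue by induction on $r=\dim Z$. The case $r \leq 1$ follows from corollaries \ref{admis} and \ref{symcur}. If $r \geq 2$, let $c=(c_1,\hdots,c_n)$ be as in proposition \ref{field}, and let $f$ be the family of $r-1$ functions killed by $\xi$. For $z_0 \in Z$ general, the equations $f(z)=f(z')$ define a smooth germ of dimension $r+1$ at $(z_0,z_0)$. Let $Q \subset Z\times Z$ be the corresponding variety. Near $z_0$, the functions $t_k-c_kt_1$ are functions of $f$. By the identity principle,
\[ t(z)-t(z')=(t_1(z)-t_1(z'))\cdot c \quad\text{on $Q$.} \]
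By corollary \ref{linfin}, the maps $(z,x_1(z')):Q \to Z\times D$ and $(x_1(z),z'):Q \to D\times Z$ are finite, and hence surjective. Let $Q_0$ be a component of the divisor $x_1(z')=0$ in $Q$. It is finite and surjective over $Z$ by the first map. By the second, it is finite and surjective over $D\times Z_0$, for some component $Z_0$ of $Z\cap\{x_1=0\}$. We have
\begin{equation}
\label{slice}
t(z)=t(z')+t_1(z)\cdot c \quad\text{on $Q_0$.}
\end{equation}

The variety $Z_0$ is admissible. Indeed, if the preperiodic points are dense in $Z$, their preimages are dense in $Q_0$, and by \eqref{slice} these map to preperiodic points of $Z_0$. If $Z$ is preperiodic, then so is $Z_0$, because $S^k(Z_0)$ is a component of $S^k(Z)\cap\{x_1=0\}$.

Let $I$ be the set of $i$ such that $s_i$ is \'etale, and let $J$ be its complement. By lemma \ref{product} and induction, $Z_0=Z_I\times Z_J$ with $Z_I$ linear. Since $c_k=0$ for $k \in J$, equation \eqref{slice} gives $\dim\Omega_I \leq \dim Z_I+1$ and $\dim\Omega_J \leq \dim Z_J$ in $\Omega_Z$. Hence $\Omega_Z=\Omega_I\oplus\Omega_J$. As $1 \in I$, the set $J$ is empty, and \eqref{slice} shows that $Z$ is linear.
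\end{proof}

\section{Construction of formal groups}
\label{secfg}

\begin{prop}
\label{integral}
Let $s$ be an \'etale substitution and let $F(X,Y)=\ell^{-1}(\ell(X)+\ell(Y))$. If the series $F \in K\dcroc{X,Y}$ is integral over the subring $\OO_K\dcroc{X,Y}$, then it belongs to that subring.
\end{prop}

\begin{proof}
Let $\calM=\Frac\OO_K\dcroc{X,Y}$. The ring $\OO_K\dcroc{X,Y}[F]$ is complete and local, so it contains all the $s^N(F)=F(s^N(X),s^N(Y))$. The finite separable extension $\calM(F)/\calM$ has finitely many subextensions. Hence there is an $m$ such that $G=s^m(F)$ lies in $\calM(s^N(F))$ for infinitely many $N$.

Let $\mathcal T$ be the algebra of analytic functions on a closed bidisk of radius $<1$. As $F$ converges near $0$, we have $s^N(F) \in \mathcal T$ for $N$ large, and so $G \in \Frac\mathcal T$. Since $G$ is integral over $\OO_K\dcroc{X,Y}$ and $\mathcal T$ is normal, $G$ lies in $\mathcal T$ and has norm at most $1$. This holds for every radius, so $F(s^m(X),s^m(Y)) \in \OO_K\dcroc{X,Y}$.

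The derivation $\partial=\ell'(X)^{-1}d/dX$ preserves $\calE^+$, and $F=\sum_k\partial^k(X)\ell(Y)^k/k!$. Hence $F=\sum_kF_k(X)Y^k$ with $F_k \in \calE^+$, and the coefficients of the powers of $Y$ in $F(X,s^m(Y))$ also lie in $\calE^+$. Composition with $s$ preserves the Gauss norm on $\calE^+$, so these coefficients are in $\OO_K\dcroc{X}$. By symmetry $F(X,s^m(Y))=\sum_kF_k(s^m(Y))X^k$, and the same argument gives $F_k \in \OO_K\dcroc{X}$.
\end{proof}

\begin{prop}
\label{coset}
If $Z$ is linear, indecomposable, and of dimension at least $2$, then each $s_i$ is an endomorphism of a formal group $F_i$ over $\OO_K$, and $Z$ is a torsion translate of a subgroup of $\prod_iF_i$.
\end{prop}

\begin{proof}
Choose $I$ such that the $t_i$, $i \in I$, are a basis of the span of $t_1,\hdots,t_n$ on $Z$. By corollary \ref{linfin}, $Z \to D^I$ is finite and surjective. Any point $\zeta$ above $0$ is preperiodic. Some iterate $Z'$ of $Z$ thus contains $0$. It is linear and indecomposable, and its germ at $0$ is that of $t^{-1}(V)$ for a vector space $V$.

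Fix $i$. On $Z'$, equation \eqref{circuit} expresses $t_i$ as a linear combination of the coordinates $(t_k)_{k \in B}$ of $V$, with at least two nonzero coefficients. Let $V_1,V_2 \subset V$ be the coordinate axes corresponding to two of these. The plane $\{(v_1+v_2,v_1,v_2),\ v_1 \in V_1,\ v_2\in V_2\}$ is defined in $V^3$ by the vanishing of some coordinates and the equality of some coordinates with the same index. The same conditions on the $x_k$ define, in $(Z')^3$, a linear surface through $0$. Write its points $(z,z',z'')$.

The functions $X=x_i(z')$ and $Y=x_i(z'')$ are local coordinates at $0$ on this surface, and they make it finite over $D^2$ by corollary \ref{linfin}. Near $0$ we have $x_i(z)=\ell_i^{-1}(\ell_i(X)+\ell_i(Y))$. By proposition \ref{integral}, this series is a formal group law $F_i$ over $\OO_K$, and $s_i$ is an endomorphism of it.

The variety $G=Z-\zeta$ is linear and contains $0$. The subtraction of $\prod_iF_i$ sends $G\times G$ into $G$ near $0$, and hence everywhere by the identity principle.
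\end{proof}

\begin{proof}[Proof of theorems A and B]
Let $Z$ be admissible. If $s_i$ is flat, take $h_i$ and $\tilde s_i$ as in proposition \ref{cover}. Otherwise let $h_i=X$ and $\tilde s_i=s_i$. \'Etale substitutions are $p$-power lifts, so (H) is preserved. A component of $h^{-1}(Z)$ that maps onto $Z$ is admissible for $(\tilde s_1,\hdots,\tilde s_n)$. By lemma \ref{product}, theorem \ref{struct} and proposition \ref{coset}, it is a product of preperiodic points, special curves and torsion translates of subgroups. Its image $Z$ is therefore special.

Conversely, on a special curve some coordinate takes infinitely many preperiodic values, by lemma \ref{values}, and the corresponding points are preperiodic. A variety $G$ that is a subgroup of $\prod_iF_i$ is sent by the logarithm into its Lie algebra, so it is linear. It is then finite and surjective over some $D^I$, and the points above the torsion points are torsion. These are dense in $G$.
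\end{proof}

\begin{coro}
\label{generic}
If no $s_i$ is postcritically finite, a variety is special if and only if it is preperiodic under some $(s_1^{u_1},\hdots,s_n^{u_n})$ with $u_i \geq 1$. In particular, if $p$ divides no $d_i$, these are exactly the varieties with dense preperiodic points.
\end{coro}

\begin{proof}
In a factor of type (c), $\ell_i\circ h_i$ is a multiple of a power of $\log_{F_i}$ by \cite[theorem A]{B22}, so $s_i$ is postcritically finite. There are thus no such factors, and proposition \ref{algcur} applies to the special curves. The converse is theorem B for the $s_i^{u_i}$, which have the same logarithms as the $s_i$. The last claim follows from lemma \ref{pcf} and theorem A.
\end{proof}

\section{Common preperiodic points}
\label{seccom}

In order to prove theorem C without (H), we need a replacement for proposition \ref{galois}.

\begin{prop}
\label{wild}
Let $s$ be a substitution that is not a $p$-power lift, and such that $d$ is a power of $p$. If $K$ is large enough, the following holds. Let $Y \subset D^2$ be a curve that is finite over both factors and contains infinitely many points $(x,x')$ with $x \in \Lambda$ and $x'$ conjugate to $x$ over $K$. Then $Y$ has many symmetries for $S=(s,s)$.
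\end{prop}

\begin{proof}
We first describe $s$ near the boundary. Write $s(x(1+U))/s(x)=1+\sum_{k \geq 1}a_k(x)U^k$, so that $a_k=X^ks^{(k)}/(k!\cdot s)$. Let $\nu_k=\wideg(X^ks^{(k)}/k!)-d$. By our assumptions, $\nu_d=0$, $\nu_k>0$ for $k\neq d$, and $\nu_1<\infty$. The function
\[ \Phi(\delta)=\min_{1 \leq k \leq d}(\nu_k+k\delta)/d \]
is increasing, concave and piecewise linear. If $\beta>0$ is its first break, then $\Phi(\delta)=\delta$ for $\delta \leq \beta$, and $\beta<\Phi(\delta)<\delta$ for $\delta>\beta$.

If $v(x')=v(x)$, let $\delta(x,x')=v(x'/x-1)/v(x)$. For $\theta>0$ rational, let $B(x,\theta)$ be the disk $\delta(x,\cdot)\geq\theta$. For $v(x)$ small, the Newton polygon of $\sum a_k(x)U^k$ shows that
\begin{itemize}
\item $s$ maps $B(x,\theta)$ onto $B(s(x),\Phi(\theta))$, injectively if $\theta$ exceeds all the breaks;
\item $\delta(s(x),s(x'))=\Phi(\delta(x,x'))$ unless $\delta(x,x')$ is a break;
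\item $s$ has degree at most $d-1$ on the open disk $\delta(x,\cdot)>\beta$.
\end{itemize}
Write $\beta=b/b'$ in lowest terms. If $\delta(x,x')\geq\beta$, let $\gamma(x,x')$ be the residue class of $(x'/x-1)^{b'}/x^b$. Only the terms with $\nu_k=(d-k)\beta$ matter at this scale. They give $\gamma(s(x),s(x'))=P(\gamma(x,x'))$, where $P(\gamma)$ is a constant multiple of $\gamma^d(\sum_k\alpha_k\gamma^{(k-d)/b'})^{b'}$ and $\alpha_k$ is the leading coefficient of the reduction of $a_k$. This is a polynomial over the residue field of $K$, and $P(0)=0$.

Choose $n_0$ such that all this applies to the points of level $\geq n_0$, and assume that $K$ contains the points of level $n_0$. Let $K'/K$ be a finite extension over which $Y$ is defined. Below, ``bounded'' means bounded in terms of $s$, $Y$ and $K'$. Take one of our points $(x,x')$, of large level $M+n_0$. Let $y_k=s^k(x)$, $y_k'=s^k(x')$ and $\delta_k=\delta(y_k,y_k')$, so that $y_M=y_M'$.

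We have $\delta_k \geq \beta$ for all $k \leq M$, since a smaller value would persist until $k=M$. By lemma \ref{levels}, the residue field of $K'(x,x')$ has at most $k_0$ elements, with $k_0$ bounded. The orbit of $\gamma(x,x')$ under $P$ reaches $0$, so it does so within $k_0$ steps. Thus $\delta_k>\beta$ for $k_0 \leq k \leq M$. Fix a rational $\beta'>\beta$ with no break in $]\beta;\beta'[$. This interval is stable under $\Phi$, so in fact $\delta_k \geq \beta'$ for those $k$.

Choose $u$ such that $\theta=\Phi^{-u}(\beta')$ exceeds all the breaks. For $k_0 \leq k \leq M$, there is $\rho_k \in B(y_k',\theta)$ with $s^u(\rho_k)=y_{k+u}$. If $k+u \leq M$ this follows from $\delta_{k+u}\geq\beta'$, and otherwise we take $\rho_k=y_k'$. Let $L_m$ be the compositum of all the extensions of $K'(y_m)$ of degree at most $d^u$. If $k_0 \leq m \leq M$, then
\[ y_m' \in L_m. \]
Indeed, an automorphism fixing $L_m$ fixes $y_M'$ and the $\rho_k$ for $k \geq m$. By descending induction it fixes $y_k'$, which is the only preimage of $y'_{k+1}$ in $B(\rho_k,\theta)$.

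The extension $L_m/K'(y_m)$ is Galois of exponent dividing $(d^u)!$, so the residue field of $L_m$ has bounded size. Suppose that $y_k \in L_{k+j}$, with $k+j \leq M$. The conjugates $y$ of $y_k$ over $K'(y_{k+j})$ then lie in $L_{k+j}$. They satisfy $s^j(y)=y_{k+j}$, and hence $\delta(y_k,y)\geq\beta$. As $\gamma(y_k,y)$ takes a bounded number of values, they lie in a bounded number of open disks $\delta(y,\cdot)>\beta$. So there are $\bigO((d-1)^j)$ of them. By lemma \ref{levels} there are at least $c\cdot d^j$ of them, for a constant $c>0$. Hence $j$ is bounded.

We can thus fix $j \geq k_0$ such that, whenever $k+j \leq M$, the field $L_{k+j}$ contains $y_{k+j}$ and $y'_{k+j}$ but not $y_k$. Lemma \ref{critsym}, applied over $K'$, concludes the proof.
\end{proof}

\begin{proof}[Proof of theorem C]
It is enough to show that $\ell_1$ and $\ell_2$ are algebraically dependent. Proposition \ref{algcur}, applied to the diagonal, then gives $\ell_2^b=c\cdot\ell_1^a$. Both logarithms are $X+\bigO(X^2)$, so they are equal, and $s_i=\ell_1^{-1}(\lambda_i\ell_1)$. The last claim of the theorem follows from part (3) of the same proposition.

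Under (H), the dependence follows from corollaries \ref{admis} and \ref{symcur}. Otherwise we can assume that $s=s_1$ and $K$ are as in proposition \ref{wild}. By lemma \ref{levels}, there is a $j$ such that $K(s_2^k(x))\neq K(s_2^{k+j}(x))$ for each $k$ and almost all $x \in \Lambda_2$. Apply this to $x \in \Lambda_1\cap\Lambda_2$. For each $k$ we obtain a component $Y$ of the curve $s_2^{k+j}(x)=s_2^{k+j}(y)$, of level in $]k;k+j]$ as a symmetry of $D$ for $s_2$, that contains infinitely many pairs of conjugate points of $\Lambda_1$.

By proposition \ref{wild} and corollary \ref{symcur}, we have $\ell_1(y)^b=c\cdot\ell_1(x)^a$ on $Y$. Near the boundary $|x|=|y|$ on $Y$, so $|\ell_1|_r^b=|c|\cdot|\ell_1|_r^a$ for $r$ close to $1$. Hence $a=b=1$ and $|c|=1$. By lemma \ref{pcf} and part (3) of proposition \ref{algcur}, $c$ is a quotient of two nonzero critical values of $\ell_1$. Being a unit, it lies in a finite set that does not depend on $Y$.

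The curve $Y$ contains a point $(0,w)$. By lemma \ref{ilevel}, $w \in \Lambda_2$ has the same level as $Y$. On $Y$ we have $(\ell_1(y),\ell_2(y))=(c\cdot\ell_1(x),\ell_2(x))$. So $w$ is a common zero of $\ell_1$ and $\ell_2$, and its branch is obtained from that of $0$ by multiplying the first coordinate by $c$. As $k$ varies, we get points whose levels have bounded gaps and which have finitely many branches. Lemma \ref{schneider}, applied to the diagonal, gives the dependence.
\end{proof}

\end{document}
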